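# Optimal Auction Design for Many Bidders with Ex Post ROI Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study revenue maximization when one item is sold to bidders with private values and public ex post return-on-investment (ROI) constraints. Lv, Bei, Zheng and Wu found the optimal auction for one bidder whose prior has decreasing marginal revenue, and left the case of several bidders open. We allow any number of bidders, any ROI targets and arbitrary independent priors. For finite priors, we characterize the optimal auctions by virtual values that may depend on the whole bid profile. We then give an exactly dominant-strategy truthful auction that earns a $1-\varepsilon$ fraction of the optimal revenue and runs in time $2^{\tilde O(1/\varepsilon)}$ times a fixed polynomial. Finally, we show that the loss cannot be removed. For every fixed rational ROI target $M>1$, running an optimal auction is #P-hard, even for regular priors.

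## 1 Introduction

Advertisers on auto-bidding platforms often specify a return on investment (ROI), a minimum ratio between the value they obtain and the amount they pay. A campaign that enters many auctions may accept a guarantee that holds on average. A small campaign needs an *ex post* guarantee, which holds at every realized profile of values.

Lv, Bei, Zheng and Wu [14] characterized the truthful auctions under ex post ROI constraints. Their main theorem determines the optimal auction for a *single* bidder whose prior has *decreasing marginal revenue* (DMR). For ROI target $M$, the allocation is $\min\{1,(v/D)^{1/(M-1)}\}$ for a suitable threshold $D$.

The first open problem in [14] is to find the optimal auction for several bidders. The obstacle is that payments are not linear in the allocation, so Myerson's reduction to virtual welfare [15] does not apply. The best multi-bidder guarantee that we know of in the literature loses a factor equal to the largest ROI target and assumes regularity [17].

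### 1.1 Our Results

We drop both the restriction to one bidder and the DMR assumption.

First, we characterize all optimal auctions for finite priors (Theorem 1). They maximize virtual welfare, but a bidder's virtual value may depend on her competitors' bids. The virtual values solve a dual program of exponential size, so this leaves open whether the auction can be run efficiently. Our two main results address that question.

Second, we give an efficient polynomial-time approximation scheme (Theorem 2). For every $\varepsilon>0$, it implements an exactly truthful auction with at least $1-\varepsilon$ times the optimal revenue. The running time is $2^{O(\varepsilon^{-1}\log^2(2/\varepsilon))}$ times a polynomial that does not depend on $\varepsilon$. No condition is placed on the number of bidders, their ROI targets or the shape of their priors. Continuous priors are handled by rounding. The auction solves a small linear program for the few highest bidders and offers the remaining supply to a backup group at a posted price.

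Third, we show that exact optimality is intractable (Theorem 3). Without ROI constraints, the optimal auction and its revenue are computable in polynomial time [10, 15]. For every fixed rational $M>1$, both become #P-hard, even when all priors are regular. It is hard even to estimate one allocation probability within a constant. So the theorem of [14] has no efficiently implementable extension to many bidders with general priors, unless $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.

### 1.2 Related Work

There are two main lines of work on auction design with ROI constraints. The first imposes them *ex ante* [3, 12]. In that setting, Jiang and Skoulakis [13] give constant-factor guarantees for anonymous pricing.

The second line, which includes [14] and this paper, imposes them ex post. The closest recent work is by Zhuang et al. [17], who also allow the targets to be private. Under regularity, their deterministic auctions approach a $1/\bar r$ fraction of the optimal revenue, where $\bar r$ bounds the targets. For one bidder with a public target, they obtain the power law under DMR. Our results concern public targets.

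Berzack, Oshman and Talgam-Cohen [5] show that Myerson-style auctions remain revenue-optimal under several other constraints, such as no overbidding. General frameworks for non-linear agents [1, 11] give constant-factor approximations under assumptions on the revenue curves.

We use several known ideas. Theorem 1 is linear programming duality, in the spirit of Cai, Devanur and Weinberg [6]. Optimizing over the highest bidders goes back to Ronen [16] and to Dobzinski, Fu and Kleinberg [8]. Giving up a small fraction of the bidders is a familiar device (see, e.g., [4]), and rare high values are treated separately as in Babaioff, Gonczarowski and Nisan [2]. Our reduction follows the plan of Daskalakis, Deckelbaum and Tzamos [7], who make an optimal multi-item mechanism fill subsets greedily in order of weight. Here there is only one item, and the subsets are sets of bidders.

## 2 Preliminaries

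We use the model of [14]. One item is sold to $n$ bidders. Bidder $i$ has a public ROI target $M_i>1$ and a private value $v_i$, her maximum willingness to pay per unit. The values are drawn independently from priors $F_i$ on $[0,v_{\max}]$. If she receives the item with probability $x_i$ and pays $p_i$, her utility is

$$
u_i=\begin{cases}M_iv_ix_i-p_i&\text{if }p_i\le v_ix_i,\\-\infty&\text{otherwise.}\end{cases}
$$

An auction is a measurable map from bid profiles to $(x,p)$ with $x\ge0$ and $\sum_ix_i\le1$. It is *truthful* if, at every profile of the other bids, bidding one's value maximizes utility and gives nonnegative utility. We write $\mathrm{OPT}$ or $\mathrm{OPT}(F)$ for the supremum of the expected revenue over truthful auctions.

A prior is *finite* if its support $V_i=\{v_i^1<\dots<v_i^{K_i}\}$ is finite. Let $V=\prod_iV_i$. A *line* of bidder $i$ is obtained by fixing $\mathbf v_{-i}$ and varying $v_i$. On a line we drop the index $i$ and write $f^k,x^k,p^k$ for the probability, allocation and payment of $v^k$, with $x^0=p^0=0$.

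**Definition 1.** A pair $(x,p)$ on $V$ is *admissible* if $\sum_ix_i\le1$ and, on every line and for all $k\ge1$,

$$
x^{k-1}\le x^k,\qquad p^k\le v^kx^k,\qquad p^k-p^{k-1}\le Mv^k(x^k-x^{k-1}).\tag{1}
$$

An allocation rule is *monotone* if it satisfies $\sum_ix_i\le1$ and the first inequality. Its *canonical payments* are

$$
p^k=\min\{v^kx^k,\ p^{k-1}+Mv^k(x^k-x^{k-1})\}.\tag{2}
$$

The next lemma is the discrete form of the characterization in [14]. We prove it in Appendix A for completeness.

**Lemma 1.**

(a) On every line of a truthful auction, all values $z<z'$ satisfy $x(z)\le x(z')$, $p(z)\le zx(z)$ and $p(z')-p(z)\le Mz'(x(z')-x(z))$. In particular, its restriction to $V$ is admissible.

(b) The canonical payments of a monotone rule are nonnegative and admissible, and they dominate all other admissible payments. Round bids down to $V$, serve nobody if some bid is below its support, and charge the canonical payments. This is a truthful auction on all nonnegative bids.

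For finite priors, $\mathrm{OPT}$ is therefore the maximum revenue of an admissible pair. General priors reduce to finite ones, as shown in Appendix B.

**Lemma 2.** Let $\varepsilon,\ell>0$. Obtain $\hat F$ from $F$ by rounding values down to $\{0\}\cup\{\ell(1+\varepsilon)^j:j\ge0\}$. An auction built for $\hat F$ by Lemma 1(b) earns the same revenue under $F$, and

$$
\mathrm{OPT}(\hat F)\le\mathrm{OPT}(F)\le(1+\varepsilon)\,\mathrm{OPT}(\hat F)+\ell .
$$

The term $\ell$ can be dropped if no prior has mass in $(0,\ell)$.

## 3 The Structure of Optimal Auctions

Let the priors be finite. A *flow* assigns to every line numbers $\lambda^k,\nu^k\ge0$ for $2\le k\le K$ such that

$$
\mu^k:=f^k-\lambda^k+\lambda^{k+1}\ge0\qquad(1\le k\le K),
$$

where $\lambda^1=\nu^1=\lambda^{K+1}=\nu^{K+1}=0$. A flow defines virtual values $\phi_i(\mathbf v)$, line by line, through

$$
f^k\phi^k=v^k\mu^k+M\big(v^k\lambda^k-v^{k+1}\lambda^{k+1}\big)+\nu^k-\nu^{k+1}.
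$$

The zero flow gives $\phi^k=v^k$, which corresponds to first-price payments. The flow with $\lambda^k=\Pr[v\ge v^k]$ and $\nu=0$ gives $M$ times Myerson's virtual value for $k\ge2$. The numbers $\nu^k$ perform ironing.

**Theorem 1 (Characterization).** For any finite priors and ROI targets,

$$
\mathrm{OPT}=\min_{\text{flows}}\ \mathbb E\big[\max\{0,\phi_1(\mathbf v),\dots,\phi_n(\mathbf v)\}\big].
$$

Fix a minimizing flow. A truthful auction is optimal if and only if the following hold on $V$:

- **[Allocation]** $\sum_i\phi_i(\mathbf v)x_i(\mathbf v)=\max\{0,\phi_1(\mathbf v),\dots,\phi_n(\mathbf v)\}$, and $x^k=x^{k-1}$ wherever $\nu^k>0$.
- **[Payment]** $p^k=v^kx^k$ wherever $\mu^k>0$, and $p^k-p^{k-1}=Mv^k(x^k-x^{k-1})$ wherever $\lambda^k>0$.

*Proof.* Write $\Delta x^k=x^k-x^{k-1}$ and $\Delta p^k=p^k-p^{k-1}$. Comparing coefficients shows that, on every line,

$$
\sum_kf^kp^k=\sum_kf^k\phi^kx^k-\sum_k\Big[\mu^k(v^kx^k-p^k)+\lambda^k(Mv^k\Delta x^k-\Delta p^k)+\nu^k\Delta x^k\Big].
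$$

For an admissible pair, every term in brackets is nonnegative. Summing over lines bounds the revenue by $\mathbb E[\max\{0,\max_i\phi_i\}]$, with equality exactly under the two stated conditions.

It remains to find a flow that attains $\mathrm{OPT}$. Consider the linear program over admissible pairs, with $x\ge0$ and $p$ free. Omit the first and third inequalities of (1) for $k=1$, since they are redundant. Give the three inequalities of (1) the multipliers $\nu^k,\mu^k,\lambda^k$, each scaled by $\Pr[\mathbf v_{-i}]$. Give the supply constraint the multiplier $\Pr[\mathbf v]\pi(\mathbf v)$.

The dual constraint for $p^k$ is the definition of $\mu^k$, and the one for $x_i(\mathbf v)$ is $\pi(\mathbf v)\ge\phi_i(\mathbf v)$. The dual minimizes $\mathbb E[\pi]$ over $\pi\ge0$, so strong duality completes the proof. ∎

By Lemma 2, the optimal revenue for arbitrary priors is the limit of this formula over finer grids.

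**Example 1.** Let $M_1=2$, let $v_1$ be uniform on $\{1,2\}$, and let bidder 2 have a known value $s\in(0,1)$. Taking $\lambda^2=(1-s)/6$ and $\nu=0$ gives $\phi_1(1)=\phi_2=s$ and $\phi_1(2)>2$. Theorem 1 certifies the following auction. Bidder 1 receives $2/3$ at value 1 and the whole item at value 2, bidder 2 receives the rest, and both pay first price. So the lower bidder is served, and bidder 1's virtual value depends on her competitor's value.

## 4 Near-Optimal Auction Design for Many Bidders

**Theorem 2 (Approximation scheme).** There is a deterministic algorithm that takes finite rational priors, rational ROI targets, $\varepsilon\in(0,1)$ and a bid profile, and outputs allocations and payments in time

$$
2^{O(\varepsilon^{-1}\log^2(2/\varepsilon))}\cdot\mathrm{poly}(\text{input length}).
$$

For any fixed priors, targets and $\varepsilon$, its outputs form a truthful auction with revenue at least $(1-\varepsilon)\mathrm{OPT}$.

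The theorem extends to arbitrary priors on $[0,v_{\max}]$. Let $\ell_0>0$ be any lower bound on $\mathrm{OPT}$, such as the revenue of one posted price. Apply Lemma 2 with $\ell=\varepsilon\ell_0$. This takes $O(\varepsilon^{-1}\log(2v_{\max}/(\varepsilon\ell_0)))$ evaluations of $\Pr[v_i\ge t]$ per bidder and loses at most a further $2\varepsilon$ fraction.

We prove the theorem in three steps. We first choose thresholds and backup groups. We then bound the revenue earned at profiles with many high values. Finally, we compare our auction with the optimal one.

Let $m=\lceil8/\varepsilon\rceil$. Apply Lemma 2 with ratio $1+1/m$ and with $\ell$ equal to the smallest positive support point. This loses at most a $1/m$ fraction. From now on, $\mathrm{OPT}$ refers to the rounded priors. Define

$$
N(t)=\sum_i\Pr[v_i>t],\qquad L=m(\lceil\ln m\rceil+1),\qquad R=6L,
$$

$$
\tau=\min\{t\ge0:N(t)\le L\},\qquad H=\min\{t\ge0:N(t)\le1/m\},\qquad\sigma=\max\{\tau,H/m^2\}.
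$$

**Lemma 3.** We have $H\le2m\,\mathrm{OPT}$ and $\tau\le2\,\mathrm{OPT}$. If $\tau>0$, one can find $m$ disjoint groups of bidders, each of which contains a value of at least $\tau$ with probability at least $1-1/m$.

*Proof.* If $H>0$, then $\sum_i\Pr[v_i\ge H]>1/m$. Offering the price $H$ to the bidders in a fixed order earns at least $H(1-e^{-1/m})\ge H/(2m)$.

If $\tau>0$, then $\sum_i\Pr[v_i\ge\tau]>L$, and each term is at most 1. So we can greedily form $m$ groups whose sums lie in $[\lceil\ln m\rceil,\lceil\ln m\rceil+1)$. A group has no value of at least $\tau$ with probability at most $e^{-\ln m}$. Offering the price $\tau$ to one group earns at least $\tau/2$. ∎

If $\tau=0$, we let all $m$ groups be empty.

For a set $A$ of bidders, let $\mathrm{LP}(A)$ be the following program. Condition the priors of $A$ on $v_i>\sigma$. Maximize

$$
\mathbb E\Big[\sum_{i\in A}(p_i-\tau x_i)\Big]
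$$

over admissible pairs for these priors, subject to $x_i=p_i=0$ whenever another bidder of $A$ has value above $H$. We solve it by a fixed deterministic algorithm, so its solution depends only on $A$.

Each group $B$ defines a rule $(x^B,p^B)$ on $V$:

1. Let $A(\mathbf v)=\{i\notin B:v_i>\sigma\}$. If $|A(\mathbf v)|\le R$, serve and charge these bidders according to $\mathrm{LP}(A(\mathbf v))$. Otherwise serve none of them.
2. Sell the remaining supply at unit price $\tau$ to the first bidder of $B$ with value at least $\tau$, if there is one.

Everyone else receives and pays nothing. **Our auction** uses the average of the $m$ allocation rules $x^B$ and charges its canonical payments.

To analyze it, fix an optimal admissible pair $(x^*,p^*)$ with canonical payments, so that $p^*\ge0$.

**Lemma 4.** Let $t\ge0$ and let $r\ge1$ be an integer. Under $(x^*,p^*)$, the expected total payment of the bidders who face at least $r$ other values above $t$ is at most $\mathrm{OPT}\cdot N(t)^r/r!$.

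*Proof.* Fix a set $T$ of $r$ bidders and their values $\mathbf v_T$. Running $(x^*,p^*)$ with these values fixed, and never serving $T$, is admissible. By independence, $\mathbb E[\sum_{i\notin T}p_i^*\mid\mathbf v_T]\le\mathrm{OPT}$. Since $p^*\ge0$, the payment in question is at most

$$
\sum_{|T|=r}\mathrm{OPT}\prod_{j\in T}\Pr[v_j>t]\le\mathrm{OPT}\cdot N(t)^r/r!.\qquad∎
$$

**Lemma 5.** Every pair $(x^B,p^B)$ is admissible. The average of their revenues is at least $(1-7/m)\mathrm{OPT}$.

*Proof.* On a line of a bidder $i\notin B$, the outcome is zero for $v_i\le\sigma$. All values $v_i>\sigma$ give the same set $A(\mathbf v)$, so the rest of the line is zero or follows one line of $\mathrm{LP}(A(\mathbf v))$. A bidder of $B$ is offered, at unit price $\tau$, a quantity that does not depend on her bid. In both cases (1) holds.

Define

$$
W_B=\mathbb E\Big[\sum_{i\notin B}p^B_i+\tau\Big(1-\sum_{i\notin B}x^B_i\Big)\Big].
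$$

The remaining supply is independent of the values in $B$. By Lemma 3, the revenue of $(x^B,p^B)$ is at least $W_B-\tau/m\ge W_B-2\,\mathrm{OPT}/m$.

Call bidder $i$ *kept* at $\mathbf v$ if $i\in A(\mathbf v)$, $|A(\mathbf v)|\le R$, and no other bidder of $A(\mathbf v)$ has value above $H$. Fix a set $A$ with $|A|\le R$. Give kept bidders their outcomes under $(x^*,p^*)$ and give the others zero. Then average over the values outside $A$, conditional on $A(\mathbf v)=A$.

This conditional distribution does not depend on $\mathbf v_A$, and the inequalities (1) are linear. So the result is feasible for $\mathrm{LP}(A)$, and

$$
W_B\ge\mathbb E\Big[\sum_{i\text{ kept}}p_i^*+\tau\Big(1-\sum_{i\text{ kept}}x_i^*\Big)\Big].\tag{3}
$$

A bidder who is not kept falls into one of four classes. We bound what each class pays under $p^*$.

- *Bidders with value at most $\sigma$.* They pay at most $\sigma\le\tau+H/m^2$ per unit. Their total payment is therefore at most $\tau(1-\sum_{i\text{ kept}}x_i^*)+H/m^2$. The first term appears in (3), and the second is at most $2\,\mathrm{OPT}/m$.
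- *Bidders of $B$.* The groups are disjoint, so these pay at most $\mathrm{OPT}/m$ on average over $B$.
- *Bidders who face another value above $H$.* By Lemma 4, they pay at most $N(H)\,\mathrm{OPT}\le\mathrm{OPT}/m$.
- *Bidders who face at least $R$ other values above $\sigma$.* By Lemma 4, they pay at most $\mathrm{OPT}\cdot L^R/R!\le(e/6)^R\,\mathrm{OPT}\le\mathrm{OPT}/m$.

Hence the average of $W_B$ is at least $(1-5/m)\mathrm{OPT}$, and the lemma follows. ∎

*Proof of Theorem 2.* The average of the pairs $(x^B,p^B)$ is admissible. By Lemma 1(b), charging canonical payments makes it truthful and does not lower its revenue. Including the rounding, we earn at least a $1-8/m\ge1-\varepsilon$ fraction of the original optimum.

For the running time, let $K=\max_iK_i$. The interval $(\sigma,H]$ is contained in $(H/m^2,H]$, so it contains $O(m\log m)$ grid values. All variables of $\mathrm{LP}(A)$ vanish at profiles with two values above $H$. For $|A|\le R$, the program thus has $2^{O(R\log m)}K$ nontrivial variables and constraints, with coefficients of polynomial length.

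The allocation at one profile needs $m$ such programs. By (2), the payments need the allocation at no more than $nK$ profiles. Since $R=O(m\log m)$, the bound follows. ∎

## 5 Hardness of Exactly Optimal Auction Design

A finite prior is *regular* if Myerson's virtual value $v^k-(v^{k+1}-v^k)\Pr[v>v^k]/f^k$ is nondecreasing in $k$. At the highest value, this expression is $v^K$.

**Theorem 3 (Hardness).** Fix any rational $M>1$. For finite regular priors with $M_i=M$ for all $i$, both of the following problems are #P-hard under polynomial-time Turing reductions:

(a) computing $\mathrm{OPT}$;

(b) estimating, within $1/(4M)$, the allocation of a given bidder at a given profile in an optimal auction, whichever optimal auction is used.

Repeated sampling estimates an allocation probability. So a randomized polynomial-time algorithm that only samples the winner of an optimal auction would already give $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.

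The idea is to make each of $n$ bidders prefer a fixed ratio $\rho$ between her allocations at two values. These $n$ ratios are incompatible with selling the whole item to those bidders at every profile. A test bidder must absorb the discrepancy, and the optimal auction serves her at the cheapest profiles first. Her allocation then reveals the rank of a profile.

We proceed in three steps: we build the instance, express its revenue through a loss function, and minimize that loss.

### 5.1 The Instance

We reduce from #KNAPSACK, which is #P-hard [9]. Given positive integers $s_1,\dots,s_h$ and a capacity $s_0$, it asks for the number $Z$ of subsets with sum at most $s_0$. By binary search, it suffices to decide whether $Z\ge k$ for a given $k\in[1,2^h]$.

**Ordering the sets.** Let $n=h+3$ and

$$
(g_1,\dots,g_n)=(4s_1,\dots,4s_h,\ 1,\ 0,\ 4s_0+2),\qquad g(S)=\sum_{i\in S}g_i .
$$

Call $S\subseteq[n]$ *even* or *odd* according to $|S|$. The set $S^*=\{n-1,n\}$ is the only even set of weight $4s_0+2$. Exactly $2Z$ even sets have smaller weight, because the element of weight 1 is optional and the element of weight 0 fixes the parity.

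Put $\zeta=1/(10\,g([n])^2)$, $r_i=1+\zeta g_i$ and $r(S)=\prod_{i\in S}r_i$. Then

$$
1+\zeta g(S)\le r(S)\le1+\zeta g(S)+\zeta/10\le2 .
$$

List the even sets as $S_1,S_2,\dots$ in nondecreasing order of $r$, and let $r^\dagger=r(S_{2k})$. We have $S^*=S_{2Z+1}$, so

$$
r^\dagger\le r(S^*)-0.9\zeta\ \text{ if }Z\ge k,\qquad r^\dagger\ge r(S^*)+0.9\zeta\ \text{ if }Z<k.\tag{4}
$$

**Parameters.** Let $\theta=1-1/M$ and $\delta_0=\zeta/(100Mn2^n)$. Let $J$ be the least integer with $\eta:=\theta^J\le(\delta_0/2)^n$. Choose a rational $\delta>0$ such that

$$
\delta^n=\eta\,(\theta2^{n-1}+t/M)\quad\text{for some }t\in[2k-0.9,\ 2k-0.1].\tag{5}
$$

Bisection finds such a $\delta$ in polynomial time, with $t$ in any prescribed subinterval of length $0.1$. The factor in parentheses lies in $[1,2^n]$, so $\eta\le\delta\le\delta_0$. Set

$$
\rho=1-\delta,\qquad d=(M-1)\delta/\rho,\qquad a=1-d,\qquad w=1-5d/4,\qquad\gamma=d/20,
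$$

$$
q_i=\frac1{1+\rho r_i},\qquad C_i=(1-q_i)(1-w)+q_i\rho(a-w),\qquad C_0=1-\eta+\gamma\eta .
$$

Note that $q_i\in[0.47,0.51]$, $w\ge1/2$, $C_0\in[1/2,1]$ and $\rho(M-a)=M-1$.

**Priors.** Let $\Lambda\ge100$ be an integer fixed below. We call $c_j=\Lambda^j+2$ the *tail values*.

- Bidder $i\in[n]$ has support $\{a,1,c_1,\dots,c_J\}$, with $\Pr[v_i\ge c_j]=C_i/(M\Lambda^j)$. Conditional on not having a tail value, her value is $a$ with probability $q_i$.
- The *test bidder* 0 has support $\{w,c_1,\dots,c_{J+1}\}$. Her prior has $\Pr[v_0\ge c_j]=1/(M\Lambda^j)$ for $j\le J$ and $\Pr[v_0=c_{J+1}]=C_0/(M\Lambda^{J+1})$.

### 5.2 Revenue as a Loss Function

Identify $S\subseteq[n]$ with the profile in which $v_0=w$, $v_i=1$ for $i\in S$, and $v_i=a$ otherwise. Conditional on there being no tail value, its probability is

$$
P(S)=Q\rho^{|S|}r(S)\ge3^{-n},\qquad\text{where }Q=P(\emptyset)=\prod_iq_i .
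$$

At this profile, let $x_i(S)$ be the allocation of bidder $i\in[n]$ and let $z(S)$ be that of the test bidder. Let $u(S)=1-z(S)-\sum_ix_i(S)$ be the unsold supply. Let $y(S)$ be the test bidder's allocation if she bids $c_J$ instead of $w$. For $i\notin S$, put

$$
D_i(S)=x_i(S)-\rho\,x_i(S\cup\{i\}).
$$

Define $\Gamma=w+\sum_{i=0}^nC_i$ and

$$
\mathcal L=\sum_SP(S)\Big[wu+2\gamma\sum_{i\notin S}|D_i|+\gamma\eta y+(z-\eta y)^++C_0(\theta-y)^+\Big],
$$

where all quantities in brackets are evaluated at $S$. The following lemma is proved in Appendix C.

**Lemma 6.** The priors are regular. There is an explicit $\xi=O(n^2J/\Lambda)$ such that:

(a) every truthful auction has revenue at most $\Gamma-\mathcal L+\xi$;

(b) given any numbers $x_i(S)\ge\eta$ and $0\le z(S)\le y(S)\le1$ with $u\equiv0$ and $D\equiv0$, some truthful auction has revenue at least $\Gamma-\mathcal L-\xi$.

We choose $\Lambda$ so that $\xi\le\gamma\eta\zeta\,3^{-n}/(100M)$. For fixed $M$, the instance has polynomial length.

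### 5.3 Minimizing the Loss

Let $\hat y(S_j)=1$ for $j<2k$. Let $\hat y(S)=\theta$ for $S=S_j$ with $j>2k$, and for all odd $S$. Choose $\hat y(S_{2k})\in[\theta,1]$ so that

$$
\eta\sum_{S\text{ even}}\rho^{|S|}\hat y(S)=\delta^n.\tag{6}
$$

Such a choice exists by (5). Indeed, the choice $\theta$ makes the sum at most $\theta2^{n-1}+(2k-1)/M$. The choice 1 makes it at least $\theta2^{n-1}+2k/M-2^nn\delta$, and $2^nn\delta\le0.01/M$.

Put $\mathcal L^*=\gamma\eta\sum_SP(S)\hat y(S)$.

**Lemma 7.** We have $|\mathrm{OPT}-(\Gamma-\mathcal L^*)|\le\xi$. Every optimal auction satisfies $|y(S^*)-\hat y(S^*)|\le1/(8M)$.

*Proof.* Pairing $S$ with $S\cup\{i\}$ gives $\sum_S(-\rho)^{|S|}x_i(S)=\sum_{S\not\ni i}(-\rho)^{|S|}D_i(S)$. Since $\sum_S(-\rho)^{|S|}=\delta^n$, any real numbers $x_i(S)$ and $z(S)$ satisfy

$$
\sum_S(-\rho)^{|S|}\Big[u(S)+z(S)+\sum_{i\notin S}D_i(S)\Big]=\delta^n.\tag{7}
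$$

*A lower bound on the loss.* Let $\beta_S=(-1)^{|S|}r^\dagger/r(S)\in[-2,2]$, so that $Qr^\dagger(-\rho)^{|S|}=P(S)\beta_S$. Subtract $\gamma Qr^\dagger$ times (7) from $\mathcal L$. For any truthful auction,

$$
(w-\gamma\beta_S)u\ge0,\qquad 2\gamma|D_i|-\gamma\beta_SD_i\ge0,\qquad(z-\eta y)^+-\gamma\beta_Sz\ge-\gamma\beta_S^+\eta y .
$$

Therefore

$$
\mathcal L\ge\gamma Qr^\dagger\delta^n+\sum_SP(S)\,\psi_S(y(S)),\qquad\psi_S(y)=\gamma\eta(1-\beta_S^+)y+C_0(\theta-y)^+.\tag{8}
$$

Equality holds if $u\equiv0$, $D\equiv0$, $z=\eta y$ on even sets, and $z=0$ on odd sets.

Since $C_0\ge2\gamma\eta$, the function $\psi_S$ is minimized over $[0,1]$ at $\theta$ when $\beta_S^+<1$. It is minimized at 1 when $\beta_S^+>1$, and on all of $[\theta,1]$ when $\beta_S^+=1$. In each case $\hat y(S)$ is a minimizer, and

$$
\psi_S(y)-\psi_S(\hat y(S))\ge\gamma\eta\,|1-\beta_S^+|\,|y-\hat y(S)|.\tag{9}
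$$

*Attaining the bound.* Take $y=\hat y$, with $z=\eta\hat y$ on even sets and $z=0$ on odd sets. Start with $x_i(S)=1/n$ for $i\in S$ and $x_i(S)=\rho/n$ otherwise. Then $D\equiv0$ and $|u(S)|\le\delta$.

Process the nonempty sets in order of decreasing size. At $S$, with $i=\max S$, add the current $u(S)$ to $x_i(S)$ and add $\rho$ times that amount to $x_i(S\setminus\{i\})$. This keeps $D\equiv0$, sets $u(S)$ to zero, and does not increase $\sum_T|u(T)|$. At the end only $u(\emptyset)$ can be nonzero, and it vanishes by (6) and (7).

Each $x_i(S)$ changes at most once, by at most $2^n\delta\le0.01/n$. So $x_i(S)\ge1/(2n)\ge\eta$, and Lemma 6(b) applies. This solution has loss $\mathcal L^*$ and gives equality in (8). Hence $\mathcal L\ge\mathcal L^*$ for every truthful auction, and the first claim follows from Lemma 6.

*Optimal auctions.* By Lemma 6, every optimal auction has $\mathcal L\le\mathcal L^*+2\xi$. By (4), $|1-\beta_{S^*}|\ge\zeta/4$. So (8) and (9) give

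$$
|y(S^*)-\hat y(S^*)|\le\frac{8\xi\,3^n}{\gamma\eta\zeta}\le\frac1{8M}.\qquad∎
$$

*Proof of Theorem 3.* Recall that $S^*=S_{2Z+1}$. Thus $\hat y(S^*)=1-1/M$ if $Z\ge k$, and $\hat y(S^*)=1$ otherwise. By Lemma 7, an estimate of $y(S^*)$ within $1/(4M)$ distinguishes the two cases. This proves (b).

For (a), equations (5) and (6) give

$$
\frac{\mathcal L^*}{\gamma\eta Q}=r^\dagger\Big(\theta2^{n-1}+\frac tM\Big)+\sum_{S\text{ even}}\rho^{|S|}(r(S)-r^\dagger)\hat y(S)+\theta\sum_{S\text{ odd}}\rho^{|S|}r(S).
$$

Replace $\rho$ by 1 in the two sums. This changes their total by at most $2\cdot2^nn\delta\le0.02\zeta/M$. The resulting number $U$ does not depend on $t$, because $\hat y(S_{2k})$ has coefficient zero.

By Lemma 7, $\mathrm{OPT}$ therefore determines $r^\dagger(\theta2^{n-1}+t/M)+U$ within $0.03\zeta/M$. Use two instances whose values of $t$ differ by at least $0.6$. Subtracting the results determines $r^\dagger$ within $0.1\zeta$, and (4) then decides whether $Z\ge k$. ∎

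## 6 Conclusion

We have studied optimal auctions for any number of ex post ROI-constrained bidders with arbitrary independent priors. For finite priors, they maximize a profile-dependent virtual welfare. They are #P-hard to run for every fixed rational target $M>1$, yet any fixed fraction of their revenue below one can be earned in polynomial time.

Three questions remain open. We do not know whether the running time can be made polynomial in $1/\varepsilon$, since the revenue gaps in our reduction are exponentially small. Our hard instances are regular but discrete, so they do not exclude a closed form for many bidders with continuous DMR priors. Finally, our proofs rely on the linear description (1), and they do not cover private ROI targets.

## Appendix A: Proof of Lemma 1

(a) Nonnegative utility gives $p(z)\le zx(z)$. So value $z'$ can afford the outcome of $z$, and her incentive constraint is the third inequality.

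Suppose that $x(z')<x(z)$. Then

$$
p(z')\le p(z)-Mz'(x(z)-x(z'))\le zx(z'),
$$

so $z$ can afford the outcome of $z'$. Moreover, $p(z)-p(z')>Mz(x(z)-x(z'))$, so she strictly prefers it. This is a contradiction.

(b) The first sentence follows from (2) by induction on $k$. For truthfulness, consider a value $v\in[v^k,v^{k+1})$, where $v^0=0$ and $v^{K+1}=\infty$. She can afford outcome $k$, and it gives her nonnegative utility. For $l<k$, summing (1) gives $p^k-p^l\le Mv(x^k-x^l)$, so underbidding does not help.

Now let $l>k$. If the second term of (2) attains the minimum at every index in $(k,l]$, then $p^l-p^k\ge Mv(x^l-x^k)$, so overbidding does not help. Otherwise, let $j$ be the last index in $(k,l]$ at which it does not. Then

$$
p^l=v^jx^j+M\sum_{j<s\le l}v^s(x^s-x^{s-1})\ge v^jx^l .
$$

Since $v^j>v$, outcome $l$ is either unaffordable or equal to $(0,0)$. ∎

## Appendix B: Proof of Lemma 2

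Under $F$, rounding a bid down to the support of $\hat F_i$ agrees almost surely with rounding it to the grid. This gives the first claim and the lower bound.

For the upper bound, take a truthful auction for $F$. The grid divides each bidder's values into the cell $[0,\ell)$ and cells of the form $[v,(1+\varepsilon)v)$. Discard the cells of probability zero. On each product of cells, define

$$
\bar x_i=\mathbb E[x_i\mid\text{cells}],\qquad\bar p_i=\mathbb E[p_i\mid\text{cells}]/(1+\varepsilon).
$$

Reset both to zero when bidder $i$'s cell is $[0,\ell)$. The payments discarded in this way total at most $\ell$, and at most 0 if no prior has mass in $(0,\ell)$.

We check that $(\bar x,\bar p)$ is admissible for $\hat F$. The supply constraint and the second inequality of (1) follow by averaging. For the other two inequalities, draw $z$ and $z'$ from two consecutive cells of bidder $i$. By independence, we may use the same draw of $\mathbf v_{-i}$ for both. Apply Lemma 1(a), bound $z'$ by $1+\varepsilon$ times its grid value, and average. If the lower cell was reset, the third inequality follows from the second.

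So $(1+\varepsilon)\mathrm{OPT}(\hat F)+\ell$ is at least the revenue of the original auction. ∎

## Appendix C: Proof of Lemma 6

**Regularity.** If $\Pr[v\ge c_j]=\omega/\Lambda^j$ at two consecutive indices, the virtual value at the lower one is exactly 2. At the highest tail value, the virtual value is the value itself. For the test bidder it lies in $[2,c_J]$ at $c_J$, because $C_0\le1$. At non-tail values it is at most 1.

It remains to compare $a$ and $1$ for a bidder $i\in[n]$. The virtual value at $a$ is at most $1-d/q_i\le1-1.9d$. Since $C_i/(1-q_i)=5d/4+d/(4r_i)\le1.5d$, the virtual value at 1 is at least $1-1.1\,C_i/(1-q_i)\ge1-1.65d$. So all priors are regular.

**The value of a tail.** We claim that, for $0\le y_0\le y\le1$ and every integer $j\ge1$,

$$
\max_{y_0\le y_1\le\dots\le y_j=y}\ \sum_{s=1}^j\min\{y_s,\ M(y_s-y_{s-1})\}=M\big(y-\max\{y_0,\theta^jy\}\big).\tag{10}
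$$

The sum is at most $M(y-y_0)$ by telescoping. It is also at most $M(1-\theta^j)y_j$, by induction on $j$. For the induction step, bound the last term by

$$
\theta^{j-1}y_j+(1-\theta^{j-1})M(y_j-y_{j-1})
$$

and add $M(1-\theta^{j-1})y_{j-1}$.

To attain the bound, let $y_0'=\max\{y_0,\theta^jy\}$ and $y_s=\min\{y,\theta^{-s}y_0'\}$. With $y_0'$ in place of $y_0$, we have $y_{s-1}\ge\theta y_s$ throughout. Every minimum then equals its second term, and the sum is $M(y-y_0')$. Lowering $y_0'$ to $y_0$ cannot decrease it. This proves (10).

**Reduction to lines without other tail values.** By Lemma 1, we may assume that payments are canonical. On any line, a bidder's expected payment lies between 0 and $\mathbb E[v_i]=O(J)$. The probability that some other bidder has a tail value is at most $n/\Lambda$. So, up to a total error of $O(n^2J/\Lambda)$, we may evaluate each bidder's payment conditional on no other bidder having a tail value.

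On such a line, let $y_j$ be her allocation at $c_j$, and let $y_0$ be her allocation at her highest non-tail value. The payment at the value preceding $c_j$ lies in $[0,3c_j/\Lambda]$. By (2), the payment at $c_j$ is therefore

$$
c_j\big(\min\{y_j,\ M(y_j-y_{j-1})\}+O(1/\Lambda)\big).
$$

If $\Pr[v\ge c_j]=\omega/\Lambda^j$, then $c_j\Pr[v=c_j]=\omega(1+O(1/\Lambda))$. So (10) gives the largest contribution of the tail, up to $O(J/\Lambda)$. We suppress errors of this order in the next two paragraphs.

**Bidder $i\in[n]$.** Fix $S\not\ni i$, and write $x=x_i(S)$, $x'=x_i(S\cup\{i\})$, $D=D_i(S)$ and $q=q_i$. She pays $ax$ at value $a$. At value 1 she pays

$$
\min\{x',\ ax+M(x'-x)\}=x'-(M-a)D^+ .
$$

By (10), which is largest at $y=1$, the best tail contributes $C_i(1-\max\{x',\eta\})$. Her best expected payment on the line is thus

$$
\begin{aligned}
&qax+(1-q)x'-(1-q)(M-a)D^++C_i(1-\max\{x',\eta\})\\
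&\quad\le C_i+w\big(qx+(1-q)x'\big)+q(a-w)D-(1-q)(M-a)D^+\\
&\quad\le C_i+w\big(qx+(1-q)x'\big)-2\gamma|D|.
\end{aligned}
$$

The first inequality uses the definition of $C_i$. The second uses $q(a-w)=qd/4\ge2\gamma$ and $M-a=d/\delta$. Both are equalities if $x'\ge\eta$ and $D=0$. This line has weight $P(S)+P(S\cup\{i\})\ge P(S)$.

**The test bidder.** Fix $S$. Apply (10) to $c_1,\dots,c_J$, and then with $j=1$ to $c_{J+1}$. Her best expected payment given $z$ and $y$ is

$$
wz+\big(y-\max\{z,\eta y\}\big)+C_0\big(1-\max\{y,\theta\}\big)=C_0+wz-\gamma\eta y-(z-\eta y)^+-C_0(\theta-y)^+ .
$$

**Summing up.** Add these bounds over all lines with their weights, and use $z+\sum_ix_i=1-u$. This gives (a).

For (b), use the given allocations at the profiles without tail values. When exactly one bidder has a tail value, serve only her, according to the maximizers in (10). When two or more bidders have tail values, serve nobody. This rule is monotone, so Lemma 1(b) turns it into a truthful auction. It attains equality in all the line bounds above, so its revenue is at least $\Gamma-\mathcal L-\xi$. ∎
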